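\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\LARGE\bf SU(9) grand unification on $T^2/\Z_4$ with\\[2mm]
local anomaly cancellation and a large\\[2mm] electroweak hierarchy}

\vskip 6mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a three-generation SU(9) model in six dimensions with the
rank-reducing boundary conditions of Kawamura, Kojima and Yamashita. Quarks and
leptons are zero modes of bulk $\mathbf{84}$ and $\mathbf{36}$ multiplets, and no
other charged bulk fermion has a zero mode. The bulk anomalies cancel among the
fermions. The gauge anomalies at the fixed points are canceled by vector-like
brane leptons and by brane axions, which make the extra U(1) massive and leave
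hypercharge unbroken. The integrated $F_{56}$ tadpoles vanish at one loop, and we
show that small tadpoles with vanishing integrals preserve the massless Higgs
doublets and their flat direction, Kaluza--Klein mixing included. The one-loop
potential of the massless bulk fields is a sum of nonnegative terms without a
quadratic part. As a result, the global minimum of the full one-loop Wilson line
potential can lie arbitrarily close to the electroweak-symmetric point. We prove
$10^{-5}\le m_WR\le10^{-3}$ in an explicit parameter range, where earlier examples
reached ${\cal O}(10^{-2})$.
\end{abstract}

\section{Introduction}

Extra dimensions allow a unified gauge group to be broken by boundary conditions
(BCs) and the Higgs field to be a part of the gauge field~\cite{Manton}. The
electroweak symmetry can then be broken by the quantum potential of Wilson line
phases~\cite{Hosotani}. On $T^2/\Z_4$ there are BCs that cannot be diagonalized
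and that lower the rank of the gauge group~\cite{KKKY1}. They were applied to an
SU(6) electroweak model in ref.~\cite{KKKY2}.

Kawamura, Kojima and Yamashita~\cite{KKY} extended this model to a six-dimensional
(6D) SU(9) grand unified theory. It has two Higgs doublets in the gauge field,
quarks in $\mathbf{84}$ and leptons in $\mathbf{36}$, and it predicts
$\sin^2\theta_W=3/10$ at a unification scale near $10^6$~GeV. Its gauge bosons do
not mediate proton decay.

Three problems were left open in ref.~\cite{KKY}. The first is the cancellation
of anomalies at the fixed points. Only the bulk anomalies were canceled
explicitly, using additional $\mathbf{36}$ multiplets with unwanted zero modes.
That this is insufficient is visible in four dimensions (4D): the unbroken
generator $t_{\rm IV}$ of that model acts on the families as twice the lepton
number, so it has an SU(2)$^2\times$U(1) anomaly which vector-like matter cannot
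remove. The second problem is the quadratically divergent tadpole of $F_{56}$ at
the fixed points~\cite{GIQ}. It mixes the Higgs doublets with Kaluza--Klein (KK)
modes, and it was assumed to be negligible. The third is the hierarchy. The
numerical vacua have $m_WR\simeq0.076$ or ${\cal O}(10^{-2})$, where $R$ is the
radius, while gauge coupling unification calls for $10^{-5}$--$10^{-3}$.

In this paper, we keep the gauge group, the twist matrices and the hypercharge of
ref.~\cite{KKY}, and give one matter content that addresses all three problems.
The main change is the opposite translation phase for the lepton multiplets. With
it, the localized anomalies of $\mathbf{84}$ and $\mathbf{36}$ combine into those
of a few fundamentals, up to terms that are simple to cancel. We obtain the
following results.
\begin{enumerate}
\item All perturbative gauge and mixed gauge-gravitational anomalies cancel, in
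the bulk and separately at each fixed point.
\item Small tadpoles leave the Higgs doublets massless and their flat direction
intact if two integrated combinations vanish. Both vanish at one loop in our model.
\item The massless bulk fields generate no Higgs mass terms at one loop. A massive
scalar, which is needed anyway to give masses to the brane leptons, moves the
\emph{global} minimum to an arbitrarily small nonzero $m_WR$.
\end{enumerate}
The derivations are analytic. As in ref.~\cite{KKY}, the vacuum is determined from
the one-loop potential of the bulk fields on the Wilson line moduli space. We do
not claim stability of the hierarchy at higher loops.

Several ideas come from earlier work. The general form of localized anomalies is
known~\cite{GQ,SS,Gersdorff}. Scrucca, Serone, Silvestrini and Wulzer~\cite{SSSW},
building on ref.~\cite{LNZ}, showed that a tadpole with vanishing integral leaves
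a massless Higgs mode when the twist is diagonal. Our second result extends this
to non-commuting twists and to the flat direction, using the description of flat
connections by holonomies~\cite{MS,Goldman}. That description was recently applied
to Yang--Mills vacua on $T^2/\Z_{2,3}$, without tadpoles, in ref.~\cite{KU}.
Sakamoto and Takenaga~\cite{ST} obtained a large hierarchy in five dimensions by
canceling the one-loop Higgs mass and adding a heavy bulk field. We realize their
mechanism on $T^2/\Z_4$, where a whole mass matrix must vanish, and we prove that
the resulting minimum is global.

Section~2 recalls the SU(9) setup. Section~3 defines the model and gives its zero
modes. Section~4 treats the anomalies, the tadpoles and the electroweak symmetry
breaking in turn. Section~5 contains our conclusions and the limits of the
analysis. Two appendices supply the fixed-point calculations.

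\section{SU(9) gauge theory on $T^2/\Z_4$}

This section collects what we need from ref.~\cite{KKY}, in a notation adapted to
the fixed points.

\subsection{Twist matrices and fixed points}

The orbifold is defined by $z\sim z+1\sim iz$, with $z=x^5+ix^6$ and $2\pi R=1$.
We expand around the electroweak-symmetric value of the Wilson line and absorb
that value into the translation twist $T_1$. The rotation twist is
\begin{equation}
P_0={\rm diag}(-i,-i,i,i,-1,1,1,1,1),
\end{equation}
which is $i$ times the matrix $R_0$ of ref.~\cite{KKY}. The matrix $T_1$ exchanges
the indices $(1,2)\leftrightarrow(3,4)$ and $5\leftrightarrow6$, and
$T_2=P_0T_1P_0^{-1}$. The fixed points $z_0=0$, $z_1=(1+i)/2$ and $z_2=1/2$ have
orders $n_f=4,4,2$. Their twists $P_0$, $P_1=T_1P_0$ and $P_2=T_1P_0^2$ obey
$P_2P_1P_0=1$.

The fundamental representation decomposes as
\begin{equation}
V=\mathbf 9=(A\otimes D_A)+(B\otimes D_B)+C. \label{V}
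\end{equation}
Here $A$, $B$ and $C$ are the fundamental representations of the three factors of
the unbroken group $H={\rm S}({\rm U}(2)\times{\rm U}(1)\times{\rm U}(3))$. The
spaces $D_A$ and $D_B$ are irreducible doublets of the space group. On $D_A$ the
eigenvalues of $P_0$ are $\pm i$ and those of $P_1$ are $\pm1$. On $D_B$ the two
are interchanged. An unbroken U(1) generator $Q$ has eigenvalues $(Q_A,Q_B,Q_C)$
with
\begin{equation}
4Q_A+2Q_B+3Q_C=0, \label{traceless}
\end{equation}
and hypercharge is $(-\frac12,0,\frac23)$.

The gauge group at $z_f$ preserves the eigenspaces of $P_f$. We name these
eigenspaces as follows, and show their content under $H$:
\begin{equation}
\begin{array}{c|cccc}
\text{eigenvalue}&1&-1&i&-i\\ \hline
z_0&W=B+C&B'=B&A_+=A&A_-=A\\
z_1&X=A+C&A'=A&B_+=B&B_-=B\\
z_2&S=A+B+C&N=A+B&&
\end{array}\label{local}
\end{equation}
The zero modes of $A_z$ are the adjoint states with $T_1=1$ and $P_0=i$. They are
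two doublets $H_u$ and $H_d$ with opposite U(1) charges.

\subsection{Boundary conditions of matter fields}

The twists of a matter field are $\eta_fP_f$. In terms of the usual phases,
$(\eta_0,\eta_1)=(\eta_R,\eta_T\eta_R)$, and $\eta_2=\eta_0\eta_1$. A 6D Weyl
fermion of chirality $\chi=\pm$ has two 4D components. The component with internal
spin $+\frac12$ is left-handed for $\chi=+$ and right-handed for $\chi=-$. If its
phases are $\zeta=(\zeta_0,\zeta_1)$, those of the other component are $i\zeta$.

Exactly one component therefore has real phases $\eta=(\pm,\pm)$. We set
$\sigma=+$ if that component is left-handed and $\sigma=-$ otherwise, and label
the fermion by $(\bR,\eta,\sigma,\chi)$. Then
\begin{equation}
\zeta=\eta\quad(\sigma\chi=+),\qquad \zeta=-i\eta\quad(\sigma\chi=-). \label{zeta}
\end{equation}
Two fermions with labels $(\bR,\eta,\sigma,\chi)$ and $(\bR,\eta,-\sigma,-\chi)$
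admit a bulk mass term. We call them a Dirac pair.

\subsection{Potential for the Wilson line phases}

The flat direction of the two doublets is parametrized by phases
\begin{equation}
q=(a,b)=(0,\tfrac12)+\delta,\qquad \rho\equiv|\delta|=m_WR .
\end{equation}
The potential is invariant under integer shifts, sign changes and
$a\leftrightarrow b$. It is thus enough to consider the region
${\cal D}:\ |\delta_a|+|\delta_b|\le\frac12$. Define
\begin{equation}
G(q)=\sum_{w\in\Z^2\setminus\{0\}}\frac{\cos(2\pi w\cdot q)}{|w|^6}.
\end{equation}
The one-loop potential of the gauge field and massless Weyl fermions is
$U/(4\pi^7R^4)$, where $U=\sum_{\rm Weyl}G_{\bR}-G_{\bf 80}$. Up to constants,
and for $\eta_T=1$, one has~\cite{KKKY2,KKY}
\begin{align}
G_{\bf 9}&=G(a,b),\qquad G_{\bf 36}=G_{\bf 15}+3G_{\bf 9},\qquad
G_{\bf 84}=G_{\bf 20}+3G_{\bf 15}+3G_{\bf 9},\nonumber\\
G_{\bf 80}&=G(2a,2b)+2G_{\bf 15}+6G_{\bf 9},\nonumber\\
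G_{\bf 15}&=G(a+b,a-b)+G(a,b+\tfrac12)+G(a+\tfrac12,b),\label{GR}\\
G_{\bf 20}&=G(a+b,a-b+\tfrac12)+G(a+b+\tfrac12,a-b)+G(a,b)+G(a+\tfrac12,b+\tfrac12).
\nonumber
\end{align}
For $\eta_T=-1$, the argument of every $G$ is shifted by $h=(\frac12,\frac12)$.

\section{Three-generation model}

\subsection{Bulk fermions and their zero modes}

Table~\ref{tab:matter} lists the bulk fermions, all of which are massless. The
quark multiplets have the BCs of ref.~\cite{KKY}, with the mixed chiralities
mentioned in a footnote there. The lepton multiplets have $\eta_T=+1$ instead of
$-1$.

A \emph{quartet} is a set of four Weyl fermions permuted cyclically by the
rotation. On its members, $(T_1,T_2)$ are multiplied by the Scherk--Schwarz
phases~\cite{ScSc} $(i,i)$, $(-i,i)$, $(-i,-i)$ and $(i,-i)$. Since $T_1^2=1$, a
quartet has no zero modes. At each fixed point, all eigenvalues of its twist occur
with the same gauge content.

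\begin{table}[t]
\centering
\caption{Bulk fermions. The first three blocks suffice for anomaly cancellation.
The Dirac pairs in the last block cancel the tadpoles and the Higgs mass.}
\label{tab:matter}
\medskip
\begin{tabular}{c|ccc|l}\hline
$\bR$&$\eta$&$\sigma$&$\chi$&number\\ \hline\hline
$\mathbf{84}$&$(-,+)$&$-$&$+$&2\\
$\mathbf{84}$&$(-,+)$&$-$&$-$&1\\
$\mathbf{36}$&$(-,-)$&$-$&$+$&3\\ \hline
$\mathbf{9}$&$(+,-)$&$-$&$-$&3\\
$\mathbf{9}$&$(-,+)$&$-$&$+$&6\\
$\mathbf{9}$&$(-,+)$&$+$&$+$&3\\ \hline
$\mathbf{36}$&&&$-$&2 quartets\\
$\mathbf{9}$&&&$+$&2 quartets\\
$\mathbf{1}$&&&$-$&30\\ \hline
$\mathbf{9}$&$(-,-)$&\multicolumn{2}{c|}{$\sigma\chi=+$}&14 Dirac pairs\\
$\mathbf{9}$&$(-,-)$&\multicolumn{2}{c|}{$\sigma\chi=-$}&12 Dirac pairs\\
$\mathbf{9}$&$(+,-)$&\multicolumn{2}{c|}{$\sigma\chi=+$}&17 Dirac pairs\\ \hline
\end{tabular}
\end{table}

To find the zero modes, write $V=\mathbf 6+C$. Since $T_1T_2=-1$ on $\mathbf 6$,
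odd powers of $\mathbf 6$ give none. We denote one-dimensional representations of
the space group by the values of $(P_0,P_1)$. The products of $D_A$ and $D_B$ then
give
\begin{align}
\Lambda^2\mathbf 6={}&\Lambda^2A\otimes\big[(+,+)+(-,+)+(-,-)\big]
+{\rm Sym}^2A\otimes(+,-)+B^2\otimes(-,+)\nonumber\\
&+A\otimes B\otimes\big[(i,i)+(i,-i)+(-i,i)+(-i,-i)\big]. \label{L2}
\end{align}
The remaining even parts of $\mathbf 9$, $\mathbf{36}$ and $\mathbf{84}$ are $C$,
$\Lambda^2C$ and $\Lambda^3C$, and they carry $(+,+)$. For $\sigma=-$, the
right-handed zero modes carry $\eta$. The left-handed ones carry $i\eta$ or
$-i\eta$, depending on $\chi$. Hence
\begin{align}
\mathbf{84}:&\quad Q_L=C\otimes A\otimes B,\quad U_R=C\otimes B^2,\quad
D_R=C\otimes\Lambda^2A,\\
\mathbf{36}:&\quad L_L=A\otimes B,\quad E_R=\Lambda^2A .
\end{align}
A $\mathbf 9$ has zero modes only for $\eta=(+,+)$, which does not occur in the
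table. The charged zero modes are therefore exactly three Standard Model (SM)
generations. The phases of the singlets can be chosen to give three right-handed
neutrinos, or none.

\subsection{Brane fields and a massive bulk scalar}\label{sec:brane}

At $z_0$ we place two axions, which shift under the U(1) characters $B'$ and
$\det A_+/\det A_-$. At $z_1$ we place two axions, which shift under $B_+$ and
$B_-$. On $H$, each of these characters equals $B$ or is trivial. Since $B$ has
zero hypercharge, the axion kinetic terms give a St\"uckelberg mass to the extra
U(1) only. They take the place of the singlet vacuum expectation value assumed in
ref.~\cite{KKY}.

At $z_2$ we place six copies of
\begin{equation}
{\cal K}=(N+\Lambda^3N)_L+(\mathbf 1+\Lambda^2N)_R . \label{Kos}
\end{equation}
Under the SM group, each copy is a vector-like lepton doublet, a vector-like
charged singlet and a neutral pair.

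To give them masses, we add a complex bulk scalar $\Sigma$ in $\mathbf 9$, with
$\eta=(-,+)$ and mass $M$. Its $B'$ component is nonzero at $z_0$, and its $N$
component is nonzero at $z_2$. The allowed couplings include
\begin{equation}
\delta^2(z-z_0)\,\lambda\, e^{i\theta}\Sigma_{B'}^*
+\delta^2(z-z_2)\,y\,\overline{\cal K}_R\,{\cal M}\,{\cal K}_L+{\rm h.c.},\qquad
{\cal M}=(\Sigma\wedge)+(\Sigma\wedge)^\dagger ,
\end{equation}
where $\theta$ is the axion that shifts under $B'$. The first term induces a
profile of $\Sigma$ along $B\otimes D_B$. At $\delta=0$ the method of images gives
\begin{equation}
\Sigma(z_2)\propto\lambda\sum_{w\in\Z^2}(-1)^{w_2}K_0(M|z_2-w|).
\end{equation}
The sum is positive, because it is a sum of Dirichlet Green functions of the strip
$|x^6|<\frac12$. Since ${\cal M}^2=|\Sigma(z_2)|^2$ on the exterior algebra of $N$,
all the fermions in eq.~\eqref{Kos} become massive.

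\section{Features of the model}

\subsection{Cancellation of bulk and localized anomalies}\label{sec:anomaly}

Write $\tr_{\bR}F^4=\alpha_{\bR}\tr F^4+c_{\bR}(\tr F^2)^2$ and
$\tr_{\bR}F^2=l_{\bR}\tr F^2$. For $\mathbf 9$, $\mathbf{36}$ and $\mathbf{84}$,
the coefficients $(\alpha,c,l)$ are $(1,0,1)$, $(1,3,7)$ and $(-9,15,21)$,
respectively~\cite{KKY}. The net chiralities in table~\ref{tab:matter} are $14$,
$-5$ and $1$. Thus
\begin{equation}
\sum\chi\alpha=14-5-9=0,\quad \sum\chi c=-15+15=0,\quad \sum\chi l=14-35+21=0 .
\end{equation}
The singlets cancel the gravitational anomaly, since $126-180+84=30$.

We turn to the fixed points. A left-handed 4D fermion in a representation $M$ has
the anomaly polynomial ${\rm ch}_3(M)-p_1\,{\rm ch}_1(M)/24$. We represent a
localized anomaly by the formal combination of representations that has the same
polynomial. Let $\bR_k$ be the subspace of $\bR$ on which
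$\eta_fP_f=e^{2\pi ik/n_f}$. The known formula~\cite{GQ,SS,Gersdorff}, rederived in
appendix~\ref{app:heat}, takes the form
\begin{equation}
I_f=\frac\sigma2\Big(\bR_0-\frac{\bR}{n_f}\Big)+\frac\chi4\,(\bR_1-\bR_3),
\label{If}
\end{equation}
where the last term is absent at $z_2$. Quartets and Dirac pairs do not contribute.

We write $\simeq$ for equality of anomaly polynomials after the U(1) field
strengths under which the axions shift are set to zero. At $z_2$ there are no
axions, so $\simeq$ is exact equality there. We also regard ${\cal K}$ as the
formal difference $N+\Lambda^3N-\mathbf 1-\Lambda^2N$. Appendix~\ref{app:ch} shows
that the quark and lepton multiplets satisfy
\begin{equation}
\mathbf{84}_0+\mathbf{36}_0\simeq
\begin{cases}3W+4A_++4A_-&\text{at }z_0,\\ 3X+3A'&\text{at }z_1,\\
8S+6N+4{\cal K}&\text{at }z_2.\end{cases}\label{key}
\end{equation}
These identities are the reason for our choice of lepton BCs.

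Consider the first term of eq.~\eqref{If}. Each of the four types
\[
\mathbf{84}\,(-,+),\qquad \mathbf{36}\,(-,-),\qquad \mathbf 9\,(+,-),\qquad
\mathbf 9\,(-,+)
\]
has $\sum\sigma=-3$. Their cubic anomaly coefficients are $9,5,1,1$, so that
$\sum\bR\simeq16V$ for one field of each type. The two fundamentals add $W+B'$,
$A'+X$ and $2N$ to the three lines of eq.~\eqref{key}. Therefore
$\sum\bR_0\simeq4V$ at $z_0$ and $z_1$, and $\sum\bR_0\simeq8V+4{\cal K}$ at $z_2$.
The first term vanishes at $z_0$ and $z_1$, and it equals $-6{\cal K}$ at $z_2$.

The second term at $z_1$ is a multiple of $B_+-B_-\simeq0$. At $z_0$,
appendix~\ref{app:ch} gives
\begin{equation}
\bR_1-\bR_3\simeq\eta_0\,r_{\bR}\,(A_+-A_-),\qquad
r_{\bf 9}=1,\quad r_{\bf 36}=-1,\quad r_{\bf 84}=-9 . \label{odd}
\end{equation}
The sums $\sum\chi\eta_0$ are $-12$, $-3$ and $-1$ for these representations. The
total coefficient is $-12+3+9=0$.

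The bulk fermions thus give
\begin{equation}
I_0\simeq0,\qquad I_1\simeq0,\qquad I_2=-6{\cal K}.
\end{equation}
The brane fermions~\eqref{Kos} cancel $I_2$. At $z_0$ and $z_1$, the polynomial
vanishes when the two axionic field strengths $F^{(1)}$ and $F^{(2)}$ vanish. It
therefore has the form $F^{(1)}Y_4^{(1)}+F^{(2)}Y_4^{(2)}$, with gauge-invariant
four-forms $Y_4^{(j)}$. The local Green--Schwarz couplings~\cite{GS}
$\theta^{(j)}Y_4^{(j)}$ cancel it. This completes the cancellation for the full
local gauge groups. It includes the lepton-number anomaly noted in the
introduction, and it requires no bulk form fields.

\subsection{Localized tadpoles}\label{sec:tad}

A tadpole at $z_f$ is a term proportional to $\tr(\xi_fF_{56})\,\delta^2(z-z_f)$.
The matrix $\xi_f$ is hermitian, traceless and constant on each eigenspace of
$P_f$. There are $3+3+1=7$ such coefficients. Up to a field-independent constant,
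the energy density becomes the square
\begin{equation}
\tr\Big(F_{56}-\sum_f\xi_f\,\delta^2(z-z_f)\Big)^2 .
\end{equation}
As in refs.~\cite{LNZ,SSSW}, we treat the sources as thin fluxes. A zero-energy
configuration is then flat away from the fixed points. Modulo gauge
transformations, it is a triple of unitary matrices with
\begin{equation}
g_2g_1g_0=1,\qquad g_f\ \text{conjugate to}\ P_fe^{i\xi_f}. \label{triple}
\end{equation}
No truncation of the KK tower is involved in this description.

Suppose that the two integrated tadpoles vanish,
\begin{equation}
\sum_f\tr(\xi_fQ)=0\quad\text{for all unbroken U(1) generators }Q. \label{int}
\end{equation}
We show that, \emph{for all such $\xi_f$ in a neighborhood of zero, there is a
zero-energy vacuum with unbroken group $H$, the massless modes of $A_z$ are exactly
two doublets, and a two-parameter flat direction passes through this vacuum.}

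We first construct the vacuum. The matrices $\xi_f$ respect the
decomposition~\eqref{V}. Equation~\eqref{int} and tracelessness imply that
$\sum_f\tr\xi_f$ vanishes separately on $D_A$, $D_B$ and $C$. On $C$, this already
solves eq.~\eqref{triple}. On $D_A$ or $D_B$, it shows that the determinants
multiply to one. After removing phases, we need $u_2u_1u_0=\pm1$ for SU(2) matrices
with given eigenvalues $e^{\pm i\vartheta_f}$, where each $\vartheta_f$ is close to
$\pi/2$. If $\varphi$ is the angle between the axes of $u_0$ and $u_1$, the
condition reads
\begin{equation}
\cos\vartheta_0\cos\vartheta_1-\sin\vartheta_0\sin\vartheta_1\cos\varphi
=\pm\cos\vartheta_2 .
\end{equation}
It has a solution near $\varphi=\pi/2$ that depends smoothly on $\xi_f$. The
deformed doublets remain irreducible and inequivalent, so the unbroken group is $H$.

Next we count the massless modes. Since the energy is a square, they are the
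solutions of the linearized eq.~\eqref{triple} modulo conjugation. Let
$\mathfrak g$, $\mathfrak g_f$ and $\mathfrak h$ be the Lie algebras of SU(9), of
the centralizer of $g_f$ and of $H$. The variations of the $g_f$ span
$\bigoplus_f\mathfrak g/\mathfrak g_f$. The image of the linearized product is the
orthogonal complement of their common centralizer $\mathfrak h$. Conjugation
removes another $\mathfrak g/\mathfrak h$. As a representation of $H$, the massless
modes are therefore
\begin{equation}
\sum_f\mathfrak g/\mathfrak g_f-2\,\mathfrak g/\mathfrak h .
\end{equation}
This does not depend on $\xi_f$, so it consists of the original two doublets. As a
check, its real dimension is $56+50+36-2\cdot67=8$.

Finally, restrict eq.~\eqref{triple} to the $4\times4$ block $D_A+D_B$ that
contains the neutral Higgs components. Its stabilizer in SU(4) is U(1). On a slice
transverse to the gauge orbit, the implicit function theorem solves all components
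of the equation except the one along this U(1). There remains one real equation
$\Phi(H_u^0,H_d^0;\xi)=0$ for the four real massless modes. Both $\Phi$ and its
gradient vanish at the origin. At $\xi=0$, its quadratic part is the U(1) component
of $[A_z,A_{\bar z}]$, which is proportional to $|H_u^0|^2-|H_d^0|^2$. This form is
nondegenerate, so its signature remains $(2,2)$ for small $\xi$. By the Morse lemma,
the zero set is a three-dimensional cone. Dividing by U(1) leaves two flat
parameters, as claimed.

We now verify eq.~\eqref{int} at one loop, with a common proper-time cutoff.
Appendix~\ref{app:heat} shows that only translation-invariant states contribute to
the integrated tadpole. Let $t_k$ be the trace of $Q$ over such states with
$\eta_0P_0=i^k$. For a boson, the contribution is proportional to $t_1-t_3$. For
the gauge field this vanishes, because the two doublets have opposite charges. The
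scalar $\Sigma$ has no translation-invariant states.

For each fermion in table~\ref{tab:matter}, eq.~\eqref{L2} gives $t_1=t_3$. Up to a
common factor, its contribution is $\sigma\chi\,{\cal T}$, where
${\cal T}=\frac32t_0-t_1-\frac12t_2$. Using eqs.~\eqref{L2} and~\eqref{traceless},
and setting $s=Q_A+Q_B+Q_C$, we find
\begin{equation}
\begin{array}{c|ccc|c|c}
&t_0&t_1&t_2&{\cal T}&\sum\sigma\chi\\ \hline
\mathbf{84}\,(-,+)&6s&6s&18Q_A+9Q_C&-12Q_A-6Q_C&-1\\
\mathbf{36}\,(-,-)&2Q_A&2Q_A+2Q_B&2Q_A+6Q_C&4Q_A&-3\\
\mathbf 9\,(-,-)&0&0&3Q_C&-\frac32Q_C&4
\end{array}
\end{equation}
The other charged fermions have no translation-invariant states. The total is
\begin{equation}
(12Q_A+6Q_C)-12Q_A-6Q_C=0 ,
\end{equation}
so eq.~\eqref{int} holds at one loop.

\subsection{Electroweak symmetry breaking}\label{sec:ewsb}

We begin with the massless bulk fields. Let
$J\delta=(\delta_a+\delta_b,\delta_a-\delta_b)$, so that $J^2=2$, and define
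\begin{equation}
G_k=G(J^k\delta),\qquad
\Delta=G\big((0,\tfrac12)+\delta\big)-G\big((\tfrac12,0)+\delta\big).
\end{equation}
The lattice vectors with even $w_1+w_2$ form $J\Z^2$, and $|Jw|^6=8|w|^6$. This
gives the duplication formula
\begin{equation}
G(q)+G(q+h)=\tfrac14G(Jq). \label{dup}
\end{equation}
With it, eq.~\eqref{GR} becomes
\begin{gather}
G_{\bf 9}=-\tfrac18G_1+\tfrac1{32}G_2+\tfrac12\eta_T\Delta,\qquad
G_{\bf 20}=-\tfrac14G_1-\tfrac3{16}G_2+\tfrac1{16}G_3,\nonumber\\
G_{\bf 15}=-\tfrac34G_1+\tfrac14G_2\quad(\eta_T=1),\qquad
G_{\bf 15}=\tfrac54G_1\quad(\eta_T=-1).
\end{gather}

For a quartet, the sum over its members inserts $4\cos(\pi w_1/2)\cos(\pi w_2/2)$
into the lattice sum. Only $w\in2\Z^2$ survives. For such $w$, the holonomy on
$\mathbf 9$ has five unit eigenvalues and the four eigenvalues
$e^{\pm2\pi iw\cdot\delta}$, $e^{\pm2\pi iw^\perp\cdot\delta}$, where
$w^\perp=(w_2,-w_1)$. A quartet of $\mathbf 9$ thus gives $G(h+2\delta)/16$, and a
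quartet of $\mathbf{36}$ gives $[5G(h+2\delta)+G(h+2J\delta)]/16$. Applying
eq.~\eqref{dup} once more, we obtain table~\ref{tab:pot}.

\begin{table}[t]
\centering
\caption{Contribution of one field, or one quartet, to $U$.}\label{tab:pot}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|ccccc}\hline
field&number&$G_1$&$G_2$&$G_3$&$G_4$&$\Delta$\\ \hline\hline
gauge&1&$9/4$&$-27/16$&0&0&$-3$\\
$\mathbf{84}$, $\eta_T=-1$&3&$25/8$&$-3/32$&$1/16$&0&$-3/2$\\
$\mathbf{36}$, $\eta_T=+1$&3&$-9/8$&$11/32$&0&0&$3/2$\\
$\mathbf{9}$, $\eta_T=+1$&52&$-1/8$&$1/32$&0&0&$1/2$\\
$\mathbf{9}$, $\eta_T=-1$&46&$-1/8$&$1/32$&0&0&$-1/2$\\
$\mathbf{36}$ quartet&2&0&$-5/16$&$1/64$&$1/64$&0\\
$\mathbf{9}$ quartet&2&0&$-1/16$&$1/64$&0&0\\ \hline
total&&$-4$&$11/8$&$1/4$&$1/32$&0\\ \hline
\end{tabular}
\end{table}

Now introduce
\begin{equation}
p(q)=G(0)-2G(q)+G(Jq)
=\sum_{w\ne0}\frac{(1-\cos2\pi w\cdot q)(1-\cos2\pi w^\perp\!\cdot q)}{|w|^6}.
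\label{p}
\end{equation}
The second form follows from the product formula for cosines and the symmetries of
the lattice. Every term in it is nonnegative. Up to a constant, the total in
table~\ref{tab:pot} is
\begin{equation}
U_0(\delta)=2\,p(J\delta)+\frac5{16}\,p(2\delta)+\frac1{32}\,p(2J\delta).
\label{U0}
\end{equation}

We need three estimates. For $|q_1|,|q_2|\le\frac12$, put
$s_j=\sin^2\pi q_j\ge4q_j^2$. The terms with $|w|^2=1,2$ give
\[
p(q)\ge16s_1s_2+2(s_1-s_2)^2\ge2(s_1+s_2)^2\ge32|q|^4 .
\]
Since $J$ maps ${\cal D}$ onto this square,
\begin{equation}
U_0\ge256\,\rho^4\qquad\text{on all of }{\cal D}. \label{low}
\end{equation}
Next, each numerator in eq.~\eqref{p} is at most $\min(4,\pi^4|w|^4|q|^4)$. There
are $8n$ vectors with $\max(|w_1|,|w_2|)=n$. Splitting the sum at
$n=\lceil1/|q|\rceil$ gives $p(q)\le8|q|^4[\pi^4(1+\ln(2/|q|))+1]$ for $|q|\le1$.
Hence
\begin{equation}
U_0\le120\,\rho^4\big[\pi^4(1+\ln(2/\rho))+1\big]\qquad(2\sqrt2\,\rho\le1).
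\label{up}
\end{equation}
Last, for $|w|\le1/|q|$ the summand equals
$\pi^4|q|^4\sin^2(2\varphi)/|w|^2+{\cal O}(|q|^6)$, where $\varphi$ is the angle
between $w$ and $q$. The rest of the sum is ${\cal O}(|q|^4)$. Comparison with an
integral gives $p(q)=\pi^5|q|^4\ln(1/|q|)+{\cal O}(|q|^4)$, and so
\begin{equation}
U_0=15\pi^5\rho^4\ln(1/\rho)+{\cal O}(\rho^4). \label{asy}
\end{equation}

The absence of a quadratic term extends beyond the flat direction. The general
mass term is $m_u^2|H_u|^2+m_d^2|H_d|^2+(m_3^2H_uH_d+{\rm h.c.})$. The rotation
terms in the orbifold projector contribute to it only through the integrated
tadpole, which vanishes. The remaining term is a quarter of the torus potential.
It is invariant under $A_z\to\Pi A_{\bar z}\Pi^{-1}$, where $\Pi$ exchanges the
indices $(1,2)\leftrightarrow(3,4)$. Indeed, the squared kinetic operators are
parity invariant, and $\Pi$ commutes with $T_1$ and $T_2$. Because $\Pi$ inverts
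$P_0$, this map exchanges $H_u^*$ and $H_d$, and so $m_u^2=m_d^2$.
Equation~\eqref{asy} gives $m_u^2+m_d^2=m_3^2=0$. The massless bulk fields
therefore generate no one-loop mass term for either doublet.

We now add a further contribution $\Delta U$ with the same symmetries, and assume
that on ${\cal D}$
\begin{equation}
\Delta U(\delta)-\Delta U(0)=\mu_a\delta_a^2+\mu_b\delta_b^2+r(\delta),\qquad
|r|\le128\rho^4 . \label{pert}
\end{equation}
Let $\mu=-\min(\mu_a,\mu_b)$. We claim that \emph{for $\mu>0$, every global minimum
of $U=U_0+\Delta U$ in ${\cal D}$ satisfies}
\begin{gather}
0<(m_WR)^2<\frac{\mu}{128},\qquad
(m_WR)^2=\frac{\mu\,(1+o(1))}{15\pi^5\ln(1/\mu)}\quad(\mu\to0),\label{res1}\\
10^{-5}\le m_WR\le10^{-3}\qquad\text{if}\quad
0.8\times10^{-4}\le\mu\le1.28\times10^{-4}.\label{res2}
\end{gather}

To prove this, set $U(0)=0$. Equations~\eqref{low} and~\eqref{pert} give
\begin{equation}
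U\ge128\rho^4-\mu\rho^2\qquad\text{on }{\cal D}. \label{Ulow}
\end{equation}
By eq.~\eqref{asy}, $U$ is negative at small $\rho$ along the axis with coefficient
$-\mu$. The minimum is thus negative, which proves the inequalities in
eq.~\eqref{res1} and the upper bound in eq.~\eqref{res2}.

For the asymptotic formula, write $\rho^2=\kappa\rho_*^2$ with
$\rho_*^2=\mu/(15\pi^5\ln(1/\mu))$. At a minimum,
$\ln(1/\rho)\ge\frac12\ln(1/\mu)$. Equation~\eqref{asy} then gives
$U\ge\mu\rho_*^2[(1-o(1))\kappa^2/2-\kappa]$. The point $\kappa=1$ on the same axis
has $U=\mu\rho_*^2[-\frac12+o(1)]$. Hence $\kappa\to1$ at the minimum.

For the lower bound in eq.~\eqref{res2}, take $\rho_1=2\times10^{-5}$ on that axis.
Equation~\eqref{up} gives $U_0+r\le1.5\times10^5\rho_1^4$ there. Combining this with
eq.~\eqref{Ulow}, a global minimum obeys
$-\mu\rho^2\le\rho_1^2(6\times10^{-5}-\mu)$. For $\mu\ge0.8\times10^{-4}$ this gives
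$\rho\ge\rho_1/2$, which completes the proof.

The scalar $\Sigma$ supplies such a $\Delta U$. Put $x=2\pi RM$ and
$\phi(y)=y^3K_3(y)/8$. Its one-loop term is $-\frac12G_{\bf 9}$, with each winding
term multiplied by $\phi(x|w|)$. Its tree-level term is $-|\lambda|^2$ times the
$B'B'$ propagator from $z_0$ to itself. The vector $B'$ has equal weight on the
four states that carry the phases $q$ and their rotations, so the same cosine
appears. The sum of the two terms is
\begin{equation}
\Delta U=-\sum_{w\ne0}(-1)^{w_1}\omega(|w|)\cos(2\pi w\cdot\delta),\qquad
\omega(\ell)=\frac{\phi(x\ell)}{2\ell^6}+jK_0(x\ell), \label{Sig}
\end{equation}
where $j$ is a positive constant times $|\lambda|^2$.

Taylor's theorem shows that eq.~\eqref{pert} holds whenever
$\sum|\omega|\,|w|^4\le1$. The quadratic coefficients are
\begin{equation}
\mu_a=2\pi^2\sum(-1)^{w_1}w_1^2\,\omega,\qquad
\mu_b=2\pi^2\sum(-1)^{w_1}w_2^2\,\omega .
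\end{equation}
At large $x$ the terms with $|w|=1$ dominate, so $\mu=-\mu_a\approx4\pi^2\omega(1)>0$.
This is continuous and tends to zero exponentially as $x$ grows at fixed $j$.
Arbitrarily large hierarchies are therefore attained. For small $j$, the
range~\eqref{res2} lies near $2\pi RM\approx18$.

The map $A_z\to\Pi A_{\bar z}\Pi^{-1}$ also preserves the $\Sigma$ sector, so
$m_u^2=m_d^2$ still holds. At fixed $|H_u|^2+|H_d|^2$, both the mass term and the
tree-level quartic term are then minimized on the flat direction. This supports the
restriction to Wilson line phases.

In this simplest form, $\lambda$ contributes both to $m_W$ and to the brane lepton
masses, so the leptons cannot be made much heavier than the weak scale. One tuning
separates the two. Add a Dirac pair in $\mathbf 9$ with $\eta=(-,+)$ and mass
$x_F/(2\pi R)$. It carries no anomaly and no integrated tadpole, and it subtracts
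$2\phi(x_F\ell)/\ell^6$ from $\omega(\ell)$. Take $x\gg x_F\gg1$. Then $\mu_a$ is
positive at $j=0$, decreases linearly in $j$, and vanishes at some $j_c>0$. In
$\mu_a+\mu_b$, the terms with odd $w_1+w_2$ cancel. Near $j_c$ the sum is dominated
by the new fermion at $|w|=\sqrt2$, which gives
$\mu_a+\mu_b\approx4\pi^2\phi(\sqrt2x_F)>0$. As $j$ decreases to $j_c$,
eq.~\eqref{res1} gives $m_WR\to0$, while the brane lepton masses stay finite.

\section{Conclusions and discussions}

We have given an explicit three-generation SU(9) model on $T^2/\Z_4$ in which gauge
anomalies cancel at every fixed point, the integrated tadpoles vanish at one loop,
and the global minimum of the one-loop Wilson line potential has an arbitrarily
small $m_WR$. The model needs no charged bulk zero modes beyond the SM fermions.
The embedding of the SM group is that of ref.~\cite{KKY}. The tree-level value
$\sin^2\theta_W=3/10$ and the absence of gauge-mediated proton decay therefore carry
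over, and the hierarchy now reaches the range that this value of the Weinberg angle
suggests.

The cancellations of the tadpoles and of the Higgs mass follow from the
multiplicities of fields, and no symmetry protects them beyond one loop. Higher
loops can regenerate both, and the axion kinetic terms, which we left out of the
potential, also shift the Higgs mass. Equations~\eqref{res1} and~\eqref{res2} apply
to any correction of the form~\eqref{pert}, but keeping $\mu$ small and
eq.~\eqref{int} satisfied will then require tuning. The result on tadpoles holds
for small $\xi_f$, and we have not determined how far it extends. The total index
$\sum l_{\bR}$ of table~\ref{tab:matter} is $246$, against $252$ for the main
anomaly-free set of ref.~\cite{KKY}. In both cases it limits the range of energies
over which the 6D theory is weakly coupled.

Other questions remain. The Yukawa couplings are still generation independent, and
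we have not fitted the Higgs mass or recomputed the running of the gauge couplings.
One of the four axions is eaten. The other three are neutral pseudo-Goldstone
bosons, whose masses we have not calculated. We have not included the gauged baryon
number of ref.~\cite{KKY}. Nor have we examined global anomalies, or the anomalies
of the normal SO(2) that arise when 6D gravity is dynamical~\cite{Gersdorff}.

\appendix

\section{Fixed-point weights of anomalies and tadpoles}\label{app:heat}

Consider a field of internal spin $s$ on the plane, in a constant magnetic field
${\cal B}>0$ that includes its charge. The squared kinetic operator ${\cal H}$ has
eigenvalues ${\cal B}(2n+1-2s)$. The orbital angular momentum is $L=m-n$, with
$m,n\ge0$. For a rotation by $\vartheta\ne0$,
\begin{align}
{\rm Tr}\,e^{i\vartheta L}e^{-t{\cal H}}
&=\frac{e^{-t{\cal B}(1-2s)}}{(1-e^{i\vartheta})(1-e^{-i\vartheta-2t{\cal B}})}
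\nonumber\\
&=\frac{1+t{\cal B}\,(2s+i\cot\frac\vartheta2)}{4\sin^2\frac\vartheta2}
+{\cal O}({\cal B}^2).
\end{align}
For a component with twist $e^{2\pi ik/n_f}$, the orbifold projector averages this
expression over $\vartheta=2\pi j/n_f$ with weight $e^{-ik\vartheta}$. The terms
with $j\ne0$ are localized at the fixed point. They give
$\nu(k)+t{\cal B}\,\tau(k,s)$, where
\begin{align}
n_f=4:\quad&\nu=\tfrac14\cos\tfrac{\pi k}2+\tfrac1{16}(-1)^k,&
\tau&=\tfrac s2\cos\tfrac{\pi k}2+\tfrac14\sin\tfrac{\pi k}2+\tfrac s8(-1)^k,\\
n_f=2:\quad&\nu=\tfrac18(-1)^k,&\tau&=\tfrac s4(-1)^k .
\end{align}

A Weyl fermion has components $(k,\frac12)$ and $(k+1,-\frac12)$, where
$\zeta_fP_f=e^{2\pi ik/n_f}$. Its anomaly is the difference of the two 4D
chiralities, with weight $\chi[\nu(k)-\nu(k+1)]$. This weight is $\chi(3-2k)/8$ for
$n_f=4$ and $k=0,\dots,3$, and $\chi(-1)^k/4$ for $n_f=2$. Inserting
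eq.~\eqref{zeta} gives eq.~\eqref{If}.

Its tadpole is the sum of the two components, with weight
$\tau(k,\frac12)+\tau(k+1,-\frac12)$. This equals
\begin{equation}
\tfrac18(5,3,-3,-5)\quad(n_f=4),\qquad \tfrac14(1,-1)\quad(n_f=2).
\end{equation}
We add these weights over the three fixed points for each irreducible
representation of the space group. A one-dimensional representation with
$(P_0,P_1)=(i^k,i^k)$ gives $(3-2k)/2$, and one with $(i^k,-i^k)$ gives zero. The
doublets $D_A$ and $D_B$ give $\mp\frac14\pm\frac14=0$, and a quartet gives zero.
Only translation-invariant states remain. With eq.~\eqref{zeta} and $t_1=t_3$, the
result is the expression $\sigma\chi{\cal T}$ of section~\ref{sec:tad}.

At a $\Z_4$ point, a scalar has weight $\tau(k,0)=\frac14\sin\frac{\pi k}2$. The
gauge field and ghosts in background Feynman gauge have
\[
2\tau(k,0)+\tau(k-1,1)+\tau(k+1,-1)=\tfrac32\sin\tfrac{\pi k}2 .
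\]
Both weights vanish at $z_2$. The same summation shows that the integrated tadpole
of a boson is proportional to $t_1-t_3$.

\section{Anomaly identities}\label{app:ch}

We abbreviate $[M]_j={\rm ch}_j(M)$. For a representation $M$ of dimension $n$,
\begin{gather}
[\Lambda^2M]_1=(n-1)[M]_1,\qquad [\Lambda^2M]_2=(n-2)[M]_2+\tfrac12[M]_1^2,\nonumber\\
[\Lambda^2M]_3=(n-4)[M]_3+[M]_1[M]_2 .
\end{gather}
For $n=2$ this implies $[M]_1[M]_2=2[M]_3+\frac16[M]_1^3$. For $n=5$ we also use
$[\Lambda^3M]_1=6[M]_1$ and $[\Lambda^3M]_3=-[M]_3+2[M]_1[M]_2+\frac16[M]_1^3$.

At $z_0$, both multiplets have $\eta_0=-1$, so
\begin{align}
\mathbf{84}_0&=\Lambda^2W\otimes B'+W\otimes(\det A_++\det A_-)
+B'\otimes A_+\otimes A_-,\\
\mathbf{36}_0&=W\otimes B'+\det A_++\det A_- .
\end{align}
Set $[B']_1=0$ and $[A_\pm]_1=u$, so that $[W]_1=-2u$. Then
\begin{align}
[\Lambda^2W]_3&=-2u[W]_2,\qquad [2\det A_\pm]_3=\tfrac13u^3,\nonumber\\
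[W\otimes(2\det A_\pm+\mathbf 1)]_3&=3[W]_3+2u[W]_2-\tfrac23u^3,\\
[A_+\otimes A_-]_3&=4[A_+]_3+4[A_-]_3+\tfrac13u^3 .\nonumber
\end{align}
The sum is $[3W+4A_++4A_-]_3$. The first Chern characters of both sides of
eq.~\eqref{key} equal $2u$.

At $z_1$,
\begin{equation}
\mathbf{84}_0=\Lambda^3X+X\otimes(\det A'+B_+\otimes B_-),\qquad
\mathbf{36}_0=X\otimes A'.
\end{equation}
Set $[B_\pm]_1=0$ and $[A']_1=-[X]_1=u$. Then
\begin{align}
[\Lambda^3X]_3&=-[X]_3-2u[X]_2-\tfrac16u^3,\nonumber\\
[X\otimes(\det A'+\mathbf 1+A')]_3&=4[X]_3+2u[X]_2+3[A']_3+\tfrac16u^3 .
\end{align}
The sum is $[3X+3A']_3$, and both first Chern characters vanish.

At $z_2$,
\begin{equation}
\mathbf{84}_0=\Lambda^2S\otimes N+\Lambda^3N,\qquad
\mathbf{36}_0=\Lambda^2S+\Lambda^2N .
\end{equation}
With $[N]_1=-[S]_1=v$,
\begin{align}
[\Lambda^2S\otimes(N+\mathbf 1)]_3&=8[S]_3+15[N]_3-5v[N]_2+\tfrac12v^3,\nonumber\\
[\Lambda^2N+\Lambda^3N]_3&=-[N]_3+v[N]_2+\tfrac16v^3,\\
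[{\cal K}]_3&=2[N]_3-v[N]_2+\tfrac16v^3,\qquad[{\cal K}]_1=0 .\nonumber
\end{align}
The first two lines add up to $[8S+6N+4{\cal K}]_3$, and both first Chern
characters equal $-2v$. This proves eq.~\eqref{key}.

It remains to prove eq.~\eqref{odd}. At $z_0$, set $B'$ to be trivial and
$\det A_+=\det A_-$. The $P_0=i$ eigenspace minus the $P_0=-i$ eigenspace is then
$M\otimes(A_+-A_-)$, where
\begin{equation}
M_{\bf 9}=\mathbf 1,\qquad M_{\bf 36}=W-\mathbf 1,\qquad
M_{\bf 84}=\Lambda^2W-W-\det A_\pm .
\end{equation}
The difference $A_+-A_-$ has zero dimension and zero first Chern character, and it
obeys $[A_+-A_-]_3=\frac u2[A_+-A_-]_2$. Therefore
$r_{\bR}=\dim M+2[M]_1/u$. The pairs $(\dim M,[M]_1)$ are $(1,0)$, $(3,-2u)$ and
$(1,-5u)$. They give $r_{\bR}=1,-1,-9$.

\end{document}
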